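\documentclass[10pt]{amsart}
\usepackage{fullpage}
\usepackage{amsfonts, amssymb, amsthm, amsmath}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\mf}{\mathfrak}
\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Lo}{\mathrm L}
\newcommand{\Lg}{\mathrm L\mathfrak g}
\newcommand{\Ln}{\mathrm L\mathfrak n}
\newcommand{\PhiP}{\underline{\Phi}}
\DeclareMathOperator{\Ua}{U}
\DeclareMathOperator{\Sa}{S}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{Hankel Determinants and Ideals in Enveloping Algebras of Loop Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
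Let $\mf g$ be a finite-dimensional simple Lie algebra, with loop algebra $\Lg=\mf g[s,s^{-1}]$.
Petukhov and Sierra proved that every nonzero two-sided ideal of $\Ua(\Lg)$ contains the kernel of the universal $n$-fold evaluation homomorphism for all large $n$.
We give a short proof which uses only the Poincar\'e--Birkhoff--Witt theorem, basic facts about roots, and elementary properties of determinants.
It needs neither growth estimates nor the theory of symmetric ideals in infinitely many variables.
The same proof applies to Poisson ideals of $\Sa(\Lg)$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{INTRO}

We work over an algebraically closed field $\kk$ of characteristic $0$.
Let $\mf g$ be a finite-dimensional simple Lie algebra and let $\Lg=\mf g\otimes\kk[s,s^{-1}]$ be its {\em loop algebra}.
Two-sided ideals of the enveloping algebra $\Ua(\Lg)$ are large, in that every proper quotient has polynomial growth \cite{BS}, and yet they fail the ascending chain condition \cite{PS}.

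Natural examples of ideals come from evaluation representations.
Let $\Phi_1:\Ua(\Lg)\to\Ua(\mf g)[t,t^{-1}]$ be the homomorphism with $\Phi_1(gs^i)=gt^i$, and let $\Delta^n:\Ua(\Lg)\to\Ua(\Lg)^{\otimes n}$ be the iterated coproduct.
The {\em universal $n$-fold evaluation homomorphism} is
\[
\Phi_n=\Phi_1^{\otimes n}\circ\Delta^n:\Ua(\Lg)\longrightarrow\bigl(\Ua(\mf g)[t,t^{-1}]\bigr)^{\otimes n}.
\]
The purpose of this paper is to give an elementary proof of the following theorem of Petukhov and Sierra \cite[Theorem~1.1]{PS}.

\begin{theorem}[Theorem~\ref{thm:main}]\label{ithm:main}
The ideals $\ker\Phi_n$ form a descending chain, and every nonzero two-sided ideal of $\Ua(\Lg)$ contains $\ker\Phi_n$ for all sufficiently large $n$.
\end{theorem}

The proof in \cite{PS}, which is the only one we know of, intersects an ideal with the polynomial ring $\Sa(E)=\kk[e_i\mid i\in\ZZ]$, where $e\in\mf g$ is a highest weight vector and $e_i=es^i$.
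The intersection is an {\em $H$-ideal}: it is stable under the derivations $e_i\mapsto e_{i+j}$ for $j\in\ZZ$.
It is nonzero by the growth theorem of Biswal and Sierra \cite{BS}.
Petukhov and Sierra then develop a correspondence between $H$-ideals and symmetric ideals of a Laurent polynomial ring in infinitely many variables, and apply theorems of Cohen \cite{Cohen}, Nagpal--Snowden \cite{NS} and Kleitman--Lov\'asz \cite{Lov}.
Petukhov's recent analogue for the Witt algebra \cite{Pet} also passes through \cite{NS}.

We keep the idea of intersecting with $\Sa(E)$, but use neither the correspondence nor any of these four theorems.
A vector of maximal weight shows that the intersection is nonzero.
We then work inside $\Sa(E)$ with the ideal $J_m$ generated by the {\em Hankel determinants}
\begin{equation}\label{eq:hankel}
[c_1,\dots,c_m]:=\det\bigl(e_{c_p+i}\bigr)_{1\le i,p\le m},\qquad c_1,\dots,c_m\in\ZZ.
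\end{equation}

\begin{theorem}\label{ithm:H}
\begin{enumerate}
\item {\rm (Proposition~\ref{prop:cramer}).} An $H$-ideal which contains a nonzero polynomial of degree at most $k$ in $m$ consecutive variables contains $J_m^k$.
\item {\rm (Proposition~\ref{prop:kernel}).} For all $n\ge1$ we have $J_{n+1}=\ker\Phi_n\cap\Sa(E)$.
\end{enumerate}
\end{theorem}

Part (1) is the main simplification: it is Cramer's rule, applied $k$ times.
Part (2) is a comparison of leading monomials.
We return from $\Sa(E)$ to $\Ua(\Lg)$ by computing the kernel of a tensor product of linear maps.
The same steps prove the Poisson version \cite[Theorem~1.4]{PS}, in which $\PhiP_n$ is the associated graded map of $\Phi_n$.

\begin{theorem}[Theorem~\ref{thm:poisson}]\label{ithm:poisson}
Every nonzero Poisson ideal of $\Sa(\Lg)$ contains $\ker\PhiP_n$ for all sufficiently large $n$.
\end{theorem}

Several ingredients come from earlier work, although we prove everything that we use.
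The highest weight argument of Lemma~\ref{lem:nonzero} is, for $\Sa(\Lg)$, a preparatory lemma in \cite[\S3.1]{BS}; we observe that it lifts to $\Ua(\Lg)$ and makes the growth theorem unnecessary.
Differentiating a relation and passing to a colon ideal, as in Proposition~\ref{prop:cramer}, is a familiar device of differential algebra; compare \cite[\S2]{PSW} and \cite[Lemma~8.14]{PS}.
Theorem~\ref{ithm:H}(2) is a form of the classical description of the secant varieties of a rational normal curve by Hankel minors \cite{GP,Conca}.
Our proof of it is the initial ideal argument of Simis--Ulrich \cite{SU} and Sturmfels--Sullivant \cite{SS}, written out directly; see \cite{Nam} for its use with Hankel matrices.
Finally, Proposition~\ref{prop:tensor} takes the place of the pigeonhole argument in \cite[Proposition~6.15]{PS}, from which we borrow the use of a basis of highest weight vectors.

Section~\ref{BACKGROUND} fixes notation.
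Section~\ref{HANKEL} concerns $H$-ideals and contains the proof of Theorem~\ref{ithm:H}.
We deduce Theorem~\ref{ithm:main} in Section~\ref{STRUCTURE} and Theorem~\ref{ithm:poisson} in Section~\ref{POISSON}.

\section{Background}\label{BACKGROUND}

Put $d=\dim\mf g$.
For a subspace $\mf a\subseteq\mf g$ write $\Lo\mf a=\mf a\otimes\kk[s,s^{-1}]$, and for $0\ne b\in\mf g$ write $\Lo b=\Lo(\kk b)$.
As $\Lo b$ is abelian, $\Ua(\Lo b)=\Sa(\Lo b)$ is a polynomial ring, which we regard as a subalgebra of both $\Ua(\Lg)$ and $\Sa(\Lg)$.
The adjoint action of $\Lg$ preserves the standard filtration $\Ua_{\le k}(\Lg)$.
By the Poincar\'e--Birkhoff--Witt (PBW) theorem the associated graded algebra is $\Sa(\Lg)$, on which $\Lg$ acts by the Poisson bracket $\{-,-\}$.

\begin{notation}\label{not:E}
Choose a triangular decomposition $\mf g=\mf n^-\oplus\mf h\oplus\mf n$ and a root vector $e$ for the highest root.
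Since the adjoint representation is irreducible,
\begin{equation}\label{eq:centraliser}
\{g\in\mf g\mid[\mf n,g]=0\}=\kk e.
\end{equation}
Put $E=\Lo e$ and $e_i=es^i$, and choose $h\in\mf h$ with $[h,e]=e$.
Then $hs^j$ acts on $\Sa(E)=\kk[e_i\mid i\in\ZZ]$ as the derivation $h_j$ with $h_j(e_i)=e_{i+j}$.
An {\em $H$-ideal} is an ideal of $\Sa(E)$ which is stable under every $h_j$.
\end{notation}

We call $e$ a {\em highest weight vector} if it arises in this way from some triangular decomposition.
The span of all highest weight vectors is stable under the adjoint group, so it is a nonzero ideal of $\mf g$.
Hence $\mf g$ has a basis of highest weight vectors.

\subsection{Evaluation homomorphisms}
Identify the target of $\Phi_n$ with $\Ua(\mf g^{\oplus n})[t_1^{\pm1},\dots,t_n^{\pm1}]$, and let $g_{\{r\}}$ be the copy of $g\in\mf g$ in the $r$th summand.
Then
\begin{equation}\label{eq:Phi}
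\Phi_n(gs^i)=g_{\{1\}}t_1^i+\dots+g_{\{n\}}t_n^i.
\end{equation}
We recover $\Phi_n$ from $\Phi_{n+1}$ by sending each $g_{\{n+1\}}$ to $0$ and $t_{n+1}$ to $1$. Therefore
\begin{equation}\label{eq:nested}
\ker\Phi_{n+1}\subseteq\ker\Phi_n.
\end{equation}
For $0\ne b\in\mf g$, writing $x_r=b_{\{r\}}$ identifies the restriction of $\Phi_n$ to $\Sa(\Lo b)$ with the map of commutative rings
\begin{equation}\label{eq:phi}
\varphi_n:\Sa(\Lo b)\longrightarrow P_n:=\kk[x_1,\dots,x_n,t_1^{\pm1},\dots,t_n^{\pm1}],\qquad bs^i\longmapsto\sum_{r=1}^n x_rt_r^i.
\end{equation}

\section{$H$-ideals and Hankel determinants}\label{HANKEL}

In this section we use Notation~\ref{not:E}, and $\varphi_n$ is the map \eqref{eq:phi} for $b=e$.

\subsection{From two-sided ideals to $H$-ideals}

\begin{lemma}\label{lem:nonzero}
If $K$ is a nonzero two-sided ideal of $\Ua(\Lg)$, then $K\cap\Sa(E)$ is a nonzero $H$-ideal.
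\end{lemma}

\begin{proof}
The intersection is an $H$-ideal because $K$ is stable under the adjoint action.
Choose $k$ with $K\cap\Ua_{\le k}(\Lg)\ne(0)$.
On this $\Lg$-module $\mf h$ acts diagonalisably with finitely many weights, since each weight is a sum of at most $k$ roots.
A nonzero vector of maximal weight therefore commutes with $\Ln$.
So it suffices to show that every element of $\Ua(\Lg)$ which commutes with $\Ln$ lies in $\Sa(E)$.

First suppose that $f\in\Sa(\Lg)$ satisfies $\{\Ln,f\}=0$.
Take a basis $b_1=e,b_2,\dots,b_d$ of $\mf g$ and an integer $m\ge0$ such that $f$ involves only the variables $b_ps^i$ with $|i|\le m$.
Put $f_{p,i}=\partial f/\partial(b_ps^i)$ and $j=2m+1$.
For $y\in\mf n$ we have
\[
0=\{ys^j,f\}=\sum_{|i|\le m}\ \sum_{p=1}^d f_{p,i}\cdot[y,b_p]s^{i+j}.
\]
Since $i+j>m$, the variables in $\mf gs^{i+j}$ do not occur in $f$.
Comparing their coefficients gives $\sum_pf_{p,i}\otimes[y,b_p]=0$ in $\Sa(\Lg)\otimes\mf g$, for each $i$ and each $y\in\mf n$.
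By \eqref{eq:centraliser}, $\sum_pf_{p,i}\otimes b_p\in\Sa(\Lg)\otimes\kk e$.
Thus $f_{p,i}=0$ for $p\ge2$, and $f\in\Sa(E)$.

Now let $0\ne u\in\Ua(\Lg)$ commute with $\Ln$.
By the previous paragraph its symbol $f=\gr u$ lies in $\Sa(E)$.
Regarding $f$ as an element of $\Ua(\Lg)$, we see that $u-f$ commutes with $\Ln$ and has lower degree than $u$.
By induction on the degree, $u\in\Sa(E)$.
\end{proof}

\subsection{Cramer's rule}

Recall that $J_m$ is the ideal of $\Sa(E)$ generated by the determinants \eqref{eq:hankel}.
Differentiating column by column gives
\[
h_j[c_1,\dots,c_m]=\sum_{p=1}^m[c_1,\dots,c_p+j,\dots,c_m],
\]
so $J_m$ is an $H$-ideal.
A maximal minor of a block of consecutive rows in \eqref{eq:hankel} is again of the form \eqref{eq:hankel}.
Hence Laplace expansion along the first $m$ rows shows that
\begin{equation}\label{eq:laplace}
J_{m+m'}\subseteq J_mJ_{m'}\qquad\text{for all }m,m'\ge1.
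\end{equation}

\begin{proposition}\label{prop:cramer}
Let $I$ be an $H$-ideal containing a nonzero polynomial $f\in\kk[e_{a+1},\dots,e_{a+m}]$ of degree at most $k$.
Then $J_m^k\subseteq I$.
Consequently $J_{n+1}\subseteq I$ for all $n\ge km$.
\end{proposition}

\begin{proof}
We induct on $k$.
If $f$ is constant then $I=\Sa(E)$, so suppose it is not.
Put $f_i=\partial f/\partial e_{a+i}$.
For any integers $c_1,\dots,c_m$ we have
\[
\sum_{i=1}^m e_{c_p+i}\,f_i=h_{c_p-a}(f)\in I\qquad(1\le p\le m).
\]
Multiplying this system by the adjugate of its matrix gives $[c_1,\dots,c_m]f_i\in I$ for every $i$.
So all the $f_i$ lie in the ideal
\[
I'=\{g\in\Sa(E)\mid gJ_m\subseteq I\}.
\]
This is an $H$-ideal, since $h_j(g)z=h_j(gz)-g\,h_j(z)\in I$ for $g\in I'$ and $z\in J_m$.
Some $f_i$ is nonzero, and it has degree at most $k-1$.
By induction $J_m^{k-1}\subseteq I'$, that is, $J_m^k\subseteq I$.
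The last assertion follows from \eqref{eq:laplace}.
\end{proof}

\begin{remark}
The discriminant $D_m$ of \cite{PS} is the image of $\prod_{i<j}(z_i-z_j)^2$ under the linear map $z_1^{a_1}\cdots z_m^{a_m}\mapsto e_{a_1}\cdots e_{a_m}$.
Expanding the two Vandermonde determinants gives $D_m=m!\,[-1,0,\dots,m-2]$.
So Proposition~\ref{prop:cramer} also proves \cite[Theorem~1.3(2)]{PS}, with an explicit bound.
\end{remark}

\subsection{The kernel of $\varphi_n$}

For a monomial $w=e_{a_1}\cdots e_{a_\ell}$, define its {\em type} to be $(\ell,\,a_1+\dots+a_\ell)$ and put
\[
q(w)=a_1^2+\dots+a_\ell^2\in\ZZ_{\ge0}.
\]
Call $w$ {\em short} if any two of its indices differ by at most $1$; in particular, the monomial $1$ is short.
By division with remainder, each type contains exactly one short monomial.
If two indices of $w$ differ by at least $2$, then moving each one step towards the other preserves the type and lowers $q$.
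Thus
\begin{equation}\label{eq:short}
\text{among the monomials of a given type, the short one is the unique minimiser of $q$.}
\end{equation}

\begin{example}
The move just described is the relation $[c,c']=e_{c+1}e_{c'+2}-e_{c+2}e_{c'+1}\in J_2$, for $c<c'$.
So short monomials span $\Sa(E)/J_2$.
The map $\varphi_1$ sends a monomial of type $(\ell,m)$ to $x_1^\ell t_1^m$, so it kills $J_2$ and is injective on the span of the short monomials.
Hence $\ker\varphi_1=J_2$.
\end{example}

The general case follows the same pattern.

\begin{proposition}\label{prop:kernel}
For all $n\ge1$ we have $\ker\varphi_n=J_{n+1}$.
\end{proposition}

\begin{proof}
The image under $\varphi_n$ of the matrix defining $[c_1,\dots,c_{n+1}]$ has entries $\sum_{r=1}^nt_r^i\cdot x_rt_r^{c_p}$.
It is a sum of $n$ matrices of rank one, so $J_{n+1}\subseteq\ker\varphi_n$.
Let $V$ be the span of all products of $n$ short monomials.
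It suffices to show that $\Sa(E)=V+J_{n+1}$ and that $\varphi_n$ is injective on $V$.

We prove that every monomial $w$ lies in $V+J_{n+1}$ by induction on $q(w)$.
Remove from $w$ all factors $e_a$ and $e_{a+1}$, where $a$ is the smallest index present, and repeat with what is left.
If nothing is left after at most $n$ rounds, then $w\in V$.
Otherwise $w$ is divisible by a monomial $e_{a_1}\cdots e_{a_{n+1}}$ with $a_{p+1}\ge a_p+2$ for all $p$.
The integers $c_p=a_p-p$ are then strictly increasing.
The term of $[c_1,\dots,c_{n+1}]$ indexed by a permutation $\sigma$ is $\pm\prod_pe_{c_p+\sigma(p)}$, and
\[
q\Bigl(\prod_pe_{c_p+\sigma(p)}\Bigr)=\sum_p(c_p^2+p^2)+2\sum_pc_p\,\sigma(p).
\]
By the rearrangement inequality this is largest only when $\sigma$ is the identity, and that term is $e_{a_1}\cdots e_{a_{n+1}}$.
So modulo $J_{n+1}$, the monomial $w$ is a linear combination of monomials with smaller $q$, and the induction is complete.

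Now let $0\ne f\in V$, and let $w$ be a monomial of $f$ with $q(w)$ maximal.
Write $w=w_1\cdots w_n$ with $w_r$ short of type $(\ell_r,m_r)$, and put $\nu=\prod_rx_r^{\ell_r}t_r^{m_r}$.
For a monomial $v$, expanding \eqref{eq:phi} shows that the coefficient of $\nu$ in $\varphi_n(v)$ counts the ways of distributing the factors of $v$ into monomials $v_1,\dots,v_n$ with $v_r$ of type $(\ell_r,m_r)$.
For $v=w$ this number is positive.
Whenever it is positive, \eqref{eq:short} gives
\[
q(v)=\sum_rq(v_r)\ge\sum_rq(w_r)=q(w),
\]
with equality only if $v=w$.
Hence $w$ is the only monomial of $f$ which contributes to the coefficient of $\nu$ in $\varphi_n(f)$.
As $\kk$ has characteristic $0$, this coefficient is nonzero.
\end{proof}

\section{The structure theorem for two-sided ideals}\label{STRUCTURE}

It remains to pass from commutative subalgebras back to $\Ua(\Lg)$.

\begin{proposition}\label{prop:tensor}
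Let $b_1,\dots,b_d$ be a basis of $\mf g$ and let $n\ge1$.
If a two-sided ideal $K$ of $\Ua(\Lg)$ contains $\ker\Phi_n\cap\Sa(\Lo b_p)$ for every $p$, then $K\supseteq\ker\Phi_{dn}$.
\end{proposition}

\begin{proof}
Put $A_p=\Sa(\Lo b_p)$.
By the PBW theorem, multiplication identifies $A_1\otimes\dots\otimes A_d$ with $\Ua(\Lg)$ as a vector space.
Likewise, the target of $\Phi_{dn}$ is a free module over $T=\kk[t_1^{\pm1},\dots,t_{dn}^{\pm1}]$, with a basis of monomials in the $b_{p\{r\}}$ written in order of increasing $p$.
(Factors with the same $p$ commute.)

Divide $\{1,\dots,dn\}$ into sets $X_1,\dots,X_d$ of size $n$.
Let $\pi$ be the $T$-linear projection which fixes a basis monomial if each of its factors $b_{p\{r\}}$ has $r\in X_p$, and kills it otherwise.
As a vector space the image of $\pi$ is $P_n^{\otimes d}$, where the $p$th factor has variables $b_{p\{r\}}$ and $t_r^{\pm1}$ for $r\in X_p$.

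If $u_p\in A_p$, then the product $\Phi_{dn}(u_1)\cdots\Phi_{dn}(u_d)$ is already in PBW order.
Applying $\pi$ to it amounts to deleting the summands with $r\notin X_p$ from each $\Phi_{dn}(b_ps^i)=\sum_rb_{p\{r\}}t_r^i$.
Therefore
\[
\pi\Phi_{dn}(u_1\cdots u_d)=\varphi_n(u_1)\otimes\dots\otimes\varphi_n(u_d).
\]
By the formula for the kernel of a tensor product of linear maps,
\[
\ker\Phi_{dn}\subseteq\ker(\varphi_n\otimes\dots\otimes\varphi_n)
=\sum_{p=1}^dA_1\cdots A_{p-1}\,(\ker\Phi_n\cap A_p)\,A_{p+1}\cdots A_d\subseteq K.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:main}
We have $\ker\Phi_1\supseteq\ker\Phi_2\supseteq\cdots$.
If $K$ is a nonzero two-sided ideal of $\Ua(\Lg)$, then $K\supseteq\ker\Phi_N$ for all sufficiently large $N$.
\end{theorem}

\begin{proof}
The first statement is \eqref{eq:nested}.
Choose a basis $b_1,\dots,b_d$ of $\mf g$ consisting of highest weight vectors, and apply Section~\ref{HANKEL} with $e=b_p$.
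By Lemma~\ref{lem:nonzero}, $K\cap\Sa(\Lo b_p)$ is a nonzero $H$-ideal.
By Propositions~\ref{prop:cramer} and~\ref{prop:kernel}, it contains $J_{n+1}=\ker\Phi_n\cap\Sa(\Lo b_p)$ for all large $n$.
Fix an $n$ which works for every $p$.
Proposition~\ref{prop:tensor} and \eqref{eq:nested} give $K\supseteq\ker\Phi_N$ for all $N\ge dn$.
\end{proof}

\begin{remark}
For $\Ua(\Lg)$, the growth theorem of \cite{BS} is now a consequence.
If $K\supseteq\ker\Phi_N$, then $\Ua(\Lg)/K$ is a quotient of a subalgebra of $\Ua(\mf g^{\oplus N})[t_1^{\pm1},\dots,t_N^{\pm1}]$, so its Gelfand--Kirillov dimension is at most $N(d+1)$.
\end{remark}

\section{Poisson ideals}\label{POISSON}

Let $\PhiP_n:\Sa(\Lg)\to\Sa(\mf g^{\oplus n})[t_1^{\pm1},\dots,t_n^{\pm1}]$ be the algebra homomorphism given on $\Lg$ by the formula \eqref{eq:Phi}.
These maps also satisfy \eqref{eq:nested}, and $\PhiP_n$ restricts to $\varphi_n$ on each $\Sa(\Lo b)$.

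\begin{theorem}\label{thm:poisson}
If $K$ is a nonzero Poisson ideal of $\Sa(\Lg)$, then $K\supseteq\ker\PhiP_N$ for all sufficiently large $N$.
\end{theorem}

\begin{proof}
The first two paragraphs of the proof of Lemma~\ref{lem:nonzero}, with polynomials of degree at most $k$ in place of $\Ua_{\le k}(\Lg)$, show that $K\cap\Sa(E)$ is a nonzero $H$-ideal.
The proof of Proposition~\ref{prop:tensor} applies to $\PhiP_n$ without change, since symmetric algebras have the same monomial bases.
Propositions~\ref{prop:cramer} and~\ref{prop:kernel} concern only $\Sa(E)$.
We conclude as in Theorem~\ref{thm:main}.
\end{proof}

\end{document}
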